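\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\db}{\overline{\partial}_{b}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The complex Green operator: an elementary proof]{The complex Green operator on CR-submanifolds of hypersurface type: an elementary proof of compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Raich and Straube that property ($P$), assumed at symmetric form levels, implies compactness estimates for $\db$ on a compact pseudoconvex CR-submanifold of $\mathbb{C}^{n}$ of hypersurface type, orientable or not. The Levi form term in the basic estimate is not estimated. It is turned into an exact derivative in an auxiliary variable and then integrated. As a result, the proof needs no G{\aa}rding inequality, no pseudodifferential calculus, and no $\overline{\partial}$-Neumann theory.
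\end{abstract}

\maketitle

\section{Introduction}\label{intro}
A real submanifold $M$ of $\mathbb{C}^{n}$ whose complex tangent spaces are real hyperplanes in its tangent spaces is called a CR-submanifold of hypersurface type. Boundaries of smooth domains are the first examples, but $M$ may have any codimension and need not be orientable. The general theory of these manifolds and of their $\db$-complex can be found in \cite{Boggess91, ChenShaw01}. Our subject is the theorem that when $M$ is compact and pseudoconvex, property ($P$) implies compactness of the complex Green operator (Theorem \ref{main} below).

For boundaries of domains, this was proved by Raich and Straube \cite{RaichStraube08}, who combined a jump formula with compactness of the $\overline{\partial}$-Neumann operators on both sides of the boundary. Raich \cite{Raich10} treated orientable $M$ of any codimension by the microlocal methods of Kohn \cite{Kohn86, Kohn02} and Nicoara \cite{Nicoara06}. Straube \cite{Straube12} removed orientability. He graphs $M$ locally over the boundary of a domain and extends the estimates of \cite{RaichStraube08} to a modified metric. The shortest proof known to us, and the one closest to ours, is that of Khanh, Pinton, and Zampieri \cite{KPZ12}. There a form is split into three pieces by a conic partition of unity in frequency. Two of the pieces are inserted into two versions of a weighted basic estimate from \cite{Khanh10}, and the Levi form terms are bounded below by G{\aa}rding type inequalities from \cite{Nicoara06}. This produces microlocalized errors with large constants, which are controlled, along with the third piece, by microlocal ellipticity.

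The obstacle in any argument carried out on $M$ itself is a term $\re(\Gamma Tv,v)$ in the basic estimate. Here $T=-i\partial/\partial t$ is transversal to the complex tangent space, and $\Gamma\geq 0$ is a matrix built from the Levi form and the weight. Our observation is that this term need not be bounded below for any individual form. If $v_{s}$ solves $\partial v_{s}/\partial s=-Tv_{s}$ for $s\geq 0$ and tends to zero as $s\to\infty$, then
\begin{equation}\label{idea}
\int_{0}^{\infty}2\re(\Gamma Tv_{s},v_{s})\,ds=(\Gamma v_{0},v_{0})\geq 0\;.
\end{equation}
There is no error term, and $\Gamma$ is never differentiated. So we apply the basic estimate to such a family and integrate in $s$. This controls the positive frequencies of $Tu$ in $W^{-1}$. Complex conjugation gives the negative ones, and the ordinary elliptic estimate for the system $(\db,\db^{*},T)$ finishes the proof. Frequency space is not divided into cones, and the only commutator estimate needed is an instance of Young's inequality. Apart from basic Fourier analysis and Friedrichs' lemma on mollifiers, everything that is used is proved below.

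Several ingredients are borrowed. Treating the two signs of the $t$-frequency separately is Kohn's idea, as is the duality that interchanges them \cite{Kohn81, Kohn02}. The weighted computation is H\"{o}rmander's \cite{Hormander65}, and exponentiating the weight to absorb its gradient is familiar from \cite{Catlin84, McNeal02}; both steps also occur in \cite{KPZ12}. Extensions in an extra variable are used in \cite{Kohn86, Kohn02}, and for the positive microlocal part in \cite{KhanhZampieri11}, to pass between a domain and its boundary.\footnote{The right hand side of \eqref{idea} plays the role of the boundary integral in the Morrey--Kohn--H\"{o}rmander formula. However, our variable $s$ is only a parameter, and no domain is involved.} The contribution of this paper is the use of \eqref{idea} in place of G{\aa}rding's inequality, together with the reduction to $\|Tu\|_{-1}$ that makes one commutator estimate suffice.

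\section{CR-submanifolds and $\db$ in a chart}\label{CR}
Let $M\subset\mathbb{C}^{n}$ be a smooth compact CR-submanifold of hypersurface type, of real dimension $d=2m-1$. Forms on $M$ are measured with the metric induced from $\mathbb{C}^{n}$, normalized so that the fields $\partial/\partial z_{\alpha}$ are orthonormal. The operator $\db$ has its maximal domain in $\mathcal{L}^{2}_{(0,q)}(M)$, and $\db^{*}$ is its Hilbert space adjoint. We assume that $M$ is pseudoconvex: near each point, one of the two choices of sign makes the Levi form positive semidefinite.

Fix $p\in M$. Near $p$, let $L_{1},\dots,L_{m-1}$ be an orthonormal frame of $T^{1,0}(M)$, with dual frame $\omega_{1},\dots,\omega_{m-1}$. Choose coordinates $(x_{1},\dots,x_{2m-2},t)$ centered at $p$ such that $L_{j}=\partial/\partial x_{j}-i\,\partial/\partial x_{m-1+j}$ at the origin; a linear change of any chart achieves this. Put $T=-i\,\partial/\partial t$. On a neighborhood of the closure of a small coordinate ball $U$ about $p$, we then have
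\begin{equation}\label{levi}
[L_{j},\Lb_{k}]=c_{jk}T+\sum_{l}\bigl(a_{jk}^{l}L_{l}+b_{jk}^{l}\Lb_{l}\bigr)
\end{equation}
with smooth coefficients. The Hermitian matrix $(c_{jk})$ represents the Levi form. After replacing $t$ by $-t$ if necessary, $(c_{jk})\geq 0$ on $U$.

We identify a $(0,q)$-form $u=\sum'_{|J|=q}u_{J}\ob^{J}$ on $U$ with the vector of its coefficients; the prime denotes summation over increasing multi-indices. Vector fields and the Fourier transform act on each coefficient, and $\langle\,,\rangle$ is the pointwise inner product. Write $u_{j}=\sum'_{|K|=q-1}u_{jK}\ob^{K}$, so that $u\mapsto u_{j}$ is the pointwise adjoint of $\ob_{j}\wedge$. The rule $(\ob_{k}\wedge u)_{j}=\delta_{jk}u-\ob_{k}\wedge u_{j}$ gives, for any $(0,q)$-forms $f^{1},\dots,f^{m-1}$,
\begin{equation}\label{algebra}
\Bigl|\sum_{j}\ob_{j}\wedge f^{j}\Bigr|^{2}=\sum_{j}|f^{j}|^{2}-\sum_{j,k}\bigl\langle (f^{k})_{j},(f^{j})_{k}\bigr\rangle\;.
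\end{equation}
Up to terms of order zero, $\db$ and $-\db^{*}$ are the operators
\begin{equation}\label{XY}
Xu=\sum_{j}\ob_{j}\wedge\Lb_{j}u\;,\qquad Yu=\sum_{j}L_{j}u_{j}\;.
\end{equation}

In the chart, $(\,,)$ and $\|\cdot\|$ refer to Lebesgue measure on $\mathbb{R}^{d}$. The Fourier transform is unitary, and its variable is $\xi=(\xi_{1},\dots,\xi_{2m-2},\tau)$, so that $\widehat{Tu}=\tau\hat{u}$. We set
\[
\|u\|_{\gr}^{2}=\|Xu\|^{2}+\|Yu\|^{2}+\|u\|^{2}\;,\qquad
\|u\|_{-1}=\Bigl\|\frac{\hat{u}}{1+|\xi|}\Bigr\|\;.
\]
For forms supported in $U$, $\|u\|_{\gr}$ is equivalent to the graph norm of $\db\oplus\db^{*}$. Finally, $r_{+}=\max\{r,0\}$. Constants denoted by $C$ may depend on the chart, the frame, and fixed cutoff functions, but never on the parameters $A$, $B$, and $R$ below.

\section{Compactness of the complex Green operator}\label{comp}
Let $q\geq 1$. One says that $M$ has property ($P_{q}$) if for each $A>0$ there is a $C^{2}$ function $\lambda$ near $M$ in $\mathbb{C}^{n}$ such that $0\leq\lambda\leq 1$ and
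\begin{equation}\label{Pq}
\sideset{}{'}\sum_{|K|=q-1}\;\sum_{\alpha,\beta=1}^{n}\frac{\partial^{2}\lambda}{\partial z_{\alpha}\partial\overline{z}_{\beta}}\,w_{\alpha K}\overline{w_{\beta K}}\geq A|w|^{2}
\end{equation}
for all $(0,q)$-forms $w$ on $\mathbb{C}^{n}$. The case $q=1$ is due to Catlin \cite{Catlin84}; see \cite{Straube10}, chapter 4, for general $q$. Inequality \eqref{Pq} says that any $q$ eigenvalues of the complex Hessian add up to at least $A$. In particular, it is unitarily invariant, and ($P_{q}$) implies ($P_{q+1}$). For a function $f$ defined near $M$, put
\[
f_{jk}=\sum_{\alpha,\beta}\frac{\partial^{2}f}{\partial z_{\alpha}\partial\overline{z}_{\beta}}\,(L_{j}z_{\alpha})\,\overline{(L_{k}z_{\beta})}\;.
\]
At a given point of $U$, a unitary change of coordinates makes $L_{j}=\partial/\partial z_{j}$. Hence \eqref{Pq} gives, for $(0,q)$-forms $v$ on $U$,
\begin{equation}\label{Pqframe}
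\sum_{j,k}\lambda_{jk}\langle v_{j},v_{k}\rangle\geq A|v|^{2}\;.
\end{equation}

The following is Theorem 1 of \cite{Straube12}.

\begin{theorem}\label{main}
Let $M\subset\mathbb{C}^{n}$ be a smooth compact pseudoconvex CR-submanifold of hypersurface type, of CR-dimension $m-1$, and let $1\leq q\leq m-2$. If $M$ has properties ($P_{q}$) and ($P_{m-1-q}$), then for each $\varepsilon>0$ there is $C_{\varepsilon}$ such that
\begin{equation}\label{compest}
\|u\|_{\mathcal{L}^{2}(M)}\leq\varepsilon\bigl(\|\db u\|_{\mathcal{L}^{2}(M)}+\|\db^{*}u\|_{\mathcal{L}^{2}(M)}\bigr)+C_{\varepsilon}\|u\|_{W^{-1}(M)}
\end{equation}
for all $(0,q)$-forms $u\in dom(\db)\cap dom(\db^{*})$.
\end{theorem}

The hypothesis is unchanged when $q$ is replaced by $m-1-q$, so the estimate holds at that level too. By Rellich's lemma, \eqref{compest} makes the inclusion of $dom(\db)\cap dom(\db^{*})$ into $\mathcal{L}^{2}_{(0,q)}(M)$ compact. Thus $\Box_{b}$ has compact resolvent on $(0,q)$-forms, and the complex Green operator $G_{q}$ is compact.

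Each of the two assumptions will take care of one sign of $\tau$. They are linked by Kohn's duality (\cite{Kohn02}, section 3). For a $(0,q)$-form $u$ on $U$, define the $(0,m-1-q)$-form $\star u$ by requiring that $v\wedge\star u=\langle v,u\rangle\,\ob_{1}\wedge\dots\wedge\ob_{m-1}$ for all $(0,q)$-forms $v$. Up to order and sign, the coefficients of $\star u$ are the $\overline{u_{J}}$.

\begin{lemma}\label{symm}
Let $1\leq q\leq m-2$, and let $u\in C_{0}^{\infty}(U)$ be a $(0,q)$-form. Then $|\widehat{\star u}(\xi)|=|\hat{u}(-\xi)|$ and $\|{\star u}\|_{\gr}=\|u\|_{\gr}$.
\end{lemma}
\begin{proof}
The first assertion is clear. For $v$ of degree $q-1$, the definition gives $v\wedge\ob_{j}\wedge\star u=(-1)^{q-1}v\wedge\star(u_{j})$. So $\ob_{j}\wedge\star u=(-1)^{q-1}\star(u_{j})$. Since $\Lb_{j}\star=\star L_{j}$, it follows that $|X{\star u}|=|Yu|$. Replacing $u$ by $\star u$ and using $\star\star=\pm1$ gives $|Xu|=|Y{\star u}|$.
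\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
We first show that only $\|Tu\|_{-1}$ has to be estimated.

\begin{lemma}\label{elliptic}
There is a neighborhood $V\subset\subset U$ of $p$ such that for all $(0,q)$-forms $u\in C_{0}^{\infty}(V)$ and all $R\geq 1$,
\[
\|u\|\leq 2\|Tu\|_{-1}+\frac{C}{R}\|u\|_{\gr}+2R\|u\|_{-1}\;.
\]
\end{lemma}
\begin{proof}
Let $X_{0}$ and $Y_{0}$ be $X$ and $Y$ with coefficients frozen at the origin, and put $\theta_{j}=\xi_{j}+i\xi_{m-1+j}$. Identity \eqref{algebra} with $f^{j}=\theta_{j}\hat{u}$ reads $|\widehat{X_{0}u}|^{2}+|\widehat{Y_{0}u}|^{2}=|\theta|^{2}|\hat{u}|^{2}$. Therefore
\begin{equation}\label{symbol}
(R+|\xi|)|\hat{u}|\leq R|\hat{u}|+|\widehat{Tu}|+|\widehat{X_{0}u}|+|\widehat{Y_{0}u}|\;.
\end{equation}
Write $X_{0}u=Xu+e_{0}u+\sum_{\nu=1}^{d}\partial_{\nu}(e_{\nu}u)$, where the $e_{\nu}$ are smooth matrices and $e_{1},\dots,e_{d}$ vanish at the origin. If $V$ is so small that $\sum_{\nu\geq1}\sup_{V}|e_{\nu}|\leq 1/4$, then
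\[
\Bigl\|\frac{\widehat{X_{0}u}}{R+|\xi|}\Bigr\|\leq\frac{C}{R}\|u\|_{\gr}+\frac14\|u\|\;.
\]
The same holds for $Y_{0}$, after shrinking $V$. Now divide \eqref{symbol} by $R+|\xi|$, take $\mathcal{L}^{2}$ norms, and absorb $\frac12\|u\|$.
\end{proof}

Next comes the basic estimate, with the Levi form term left in place.

\begin{lemma}\label{basic}
Suppose that $M$ has property ($P_{q}$). For each $A>0$ there are a number $B\geq0$ and a bounded continuous Hermitian matrix function $\Gamma\geq0$ on $U$ such that
\begin{equation}\label{basicest}
A\|v\|^{2}+\re\bigl(\Gamma(T-B)v,v\bigr)\leq C\|v\|_{\gr}^{2}
\end{equation}
for all $(0,q)$-forms $v\in C_{0}^{\infty}(U)$.
\end{lemma}
\begin{proof}
Take $\lambda$ as in \eqref{Pq}, with $12A$ in place of $A$, and set $\varphi=e^{\lambda}/6$. Then $1/6\leq\varphi\leq1/2$ and $\varphi_{jk}=\varphi\lambda_{jk}+\varphi^{-1}(L_{j}\varphi)\overline{(L_{k}\varphi)}$. So \eqref{Pqframe} gives
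\begin{equation}\label{hessian}
\sum_{j,k}\varphi_{jk}\langle v_{j},v_{k}\rangle\geq 2A|v|^{2}+2\Bigl|\sum_{j}(L_{j}\varphi)v_{j}\Bigr|^{2}\;.
\end{equation}
A subscript $\varphi$ will indicate the weight $e^{-\varphi}$, which lies between $1/2$ and $1$. The formal adjoint of $-\Lb_{j}$ for this weight is $D_{j}=L_{j}-(L_{j}\varphi)+g_{j}$, where $g_{j}$ is the divergence of $L_{j}$. Two integrations by parts give
\[
\Bigl\|\sum_{j}D_{j}v_{j}\Bigr\|_{\varphi}^{2}=\sum_{j,k}\bigl([D_{j},\Lb_{k}]v_{j},v_{k}\bigr)_{\varphi}+\sum_{j,k}(\Lb_{k}v_{j},\Lb_{j}v_{k})_{\varphi}\;.
\]
Adding the weighted integral of \eqref{algebra}, with $f^{j}=\Lb_{j}v$, we obtain
\begin{equation}\label{identity}
\|Xv\|_{\varphi}^{2}+\Bigl\|\sum_{j}D_{j}v_{j}\Bigr\|_{\varphi}^{2}=\sum_{j}\|\Lb_{j}v\|_{\varphi}^{2}+\sum_{j,k}\bigl([D_{j},\Lb_{k}]v_{j},v_{k}\bigr)_{\varphi}\;.
\end{equation}

The commutator equals $[L_{j},\Lb_{k}]+(\Lb_{k}L_{j}\varphi)-(\Lb_{k}g_{j})$. Because $\Lb_{k}z_{\alpha}=0$, the chain rule and \eqref{levi} show that
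\[
\Lb_{k}L_{j}\varphi=\varphi_{jk}-\sum_{\alpha}\frac{\partial\varphi}{\partial z_{\alpha}}\,[L_{j},\Lb_{k}]z_{\alpha}=\varphi_{jk}-c_{jk}\gamma-\sum_{l}a_{jk}^{l}L_{l}\varphi\;,
\]
where $\gamma=\sum_{\alpha}(\partial\varphi/\partial z_{\alpha})\,Tz_{\alpha}$. Hence
\begin{equation}\label{commutator}
[D_{j},\Lb_{k}]=\varphi_{jk}+c_{jk}(T-\gamma)+\sum_{l}\bigl(a_{jk}^{l}D_{l}+b_{jk}^{l}\Lb_{l}\bigr)-r_{jk}\;,
\end{equation}
and $r_{jk}=\Lb_{k}g_{j}+\sum_{l}a_{jk}^{l}g_{l}$ does not depend on $\varphi$. Insert \eqref{commutator} into \eqref{identity} and integrate each $D_{l}$ by parts. The terms containing $a_{jk}^{l}$, $b_{jk}^{l}$, or $r_{jk}$ then contribute, in absolute value, at most
\[
C\|v\|_{\varphi}\Bigl(\|v\|_{\varphi}+\sum_{l}\|\Lb_{l}v\|_{\varphi}\Bigr)\leq\sum_{l}\|\Lb_{l}v\|_{\varphi}^{2}+C\|v\|_{\varphi}^{2}\;.
\]
The left hand side of \eqref{identity} is at most $2\|\sum_{j}(L_{j}\varphi)v_{j}\|_{\varphi}^{2}+C\|v\|_{\gr}^{2}$. Taking real parts and using \eqref{hessian} to cancel the gradient term, we arrive at
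\[
2A\|v\|_{\varphi}^{2}+\re\bigl(\Gamma(T-\gamma)v,v\bigr)\leq C\|v\|_{\gr}^{2}\;,
\]
where $\Gamma$ is defined by $\langle\Gamma v,w\rangle=e^{-\varphi}\sum_{j,k}c_{jk}\langle v_{j},w_{k}\rangle$. Pseudoconvexity gives $\Gamma\geq0$. Replacing $\gamma$ by $B=\sup_{U}|\gamma|$ therefore does not increase the left hand side, and \eqref{basicest} follows.
\end{proof}

We now construct the family to which \eqref{basicest} will be applied. Given $B\geq0$, put $\sigma(\xi)=(\tau-B)_{+}$. For $f\in C_{0}^{\infty}(\mathbb{R}^{d})$ and $s\geq0$, define $E_{s}f$ by
\[
\widehat{E_{s}f}=\frac{\sqrt{2}\,\sigma^{3/2}e^{-s\sigma}}{1+|\xi|}\,\hat{f}\;.
\]
Since $\hat{f}$ decreases rapidly, $E_{s}f$ is smooth and is a $C^{1}$ function of $s$ with values in $\mathcal{L}^{2}$. It tends to zero in $\mathcal{L}^{2}$ as $s\to\infty$, by dominated convergence. Moreover,
\begin{equation}\label{flow}
\frac{\partial}{\partial s}E_{s}f=-(T-B)E_{s}f\;,
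\end{equation}
and, by Plancherel's theorem,
\begin{equation}\label{square}
\int_{0}^{\infty}\|E_{s}f\|^{2}\,ds=\Bigl\|\frac{\sigma\hat{f}}{1+|\xi|}\Bigr\|^{2}\leq\|f\|^{2}\;.
\end{equation}
(This is the usual $\mathcal{L}^{2}$ identity for a Littlewood--Paley square function.) The next lemma is a vector valued form of a classical commutator estimate; compare \cite{KohnNirenberg65}.

\begin{lemma}\label{young}
For $a\in C_{0}^{\infty}(\mathbb{R}^{d})$ there is a constant $C_{a}$, independent of $B$, such that
\[
\int_{0}^{\infty}\|[E_{s},a]f\|^{2}\,ds\leq C_{a}\|f\|_{-1}^{2}\;,\qquad f\in C_{0}^{\infty}(\mathbb{R}^{d})\;.
\]
\end{lemma}
\begin{proof}
For $r\geq0$, regard $h_{r}(s)=\sqrt{2}\,r^{3/2}e^{-sr}$ as an element of $H=\mathcal{L}^{2}((0,\infty),ds)$. Then $\|h_{r}\|_{H}=r$, and for $r>0$ the substitution $y=sr$ gives
\[
\Bigl\|\frac{\partial h_{r}}{\partial r}\Bigr\|_{H}^{2}=2\int_{0}^{\infty}\Bigl(\frac32-y\Bigr)^{2}e^{-2y}\,dy=\frac54\;.
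\]
Thus $\|h_{r}-h_{r'}\|_{H}\leq2|r-r'|$. The $H$-valued multiplier of $E_{s}$ is $\psi(\xi)=h_{\sigma(\xi)}/(1+|\xi|)$, and $\|\psi\|_{H}\leq1$. Because $\sigma$ has Lipschitz constant one,
\[
(1+|\eta|)\bigl(\psi(\xi)-\psi(\eta)\bigr)=h_{\sigma(\xi)}-h_{\sigma(\eta)}+(|\eta|-|\xi|)\psi(\xi)
\]
has norm at most $3|\xi-\eta|$. The Fourier transform of $[E_{s},a]f$ at $\xi$, as an element of $H$, is
\[
(2\pi)^{-d/2}\int\bigl(\psi(\xi)-\psi(\eta)\bigr)\hat{a}(\xi-\eta)\hat{f}(\eta)\,d\eta\;.
\]
Its norm is therefore at most the convolution of $3|\xi||\hat{a}|\in\mathcal{L}^{1}$ with $|\hat{f}|/(1+|\xi|)$. Young's inequality completes the proof.
\end{proof}

\begin{proposition}\label{positive}
Suppose that $M$ has property ($P_{q}$). For each $A>0$ there is $C_{A}$ such that for all $(0,q)$-forms $u\in C_{0}^{\infty}(V)$,
\[
\Bigl\|\frac{\tau_{+}\hat{u}}{1+|\xi|}\Bigr\|\leq\frac{C}{\sqrt{A}}\|u\|_{\gr}+C_{A}\|u\|_{-1}\;.
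\]
\end{proposition}
\begin{proof}
Fix a real function $\zeta\in C_{0}^{\infty}(U)$ equal to one on $V$. Take $B$ and $\Gamma$ from Lemma \ref{basic}, and set $v_{s}=\zeta E_{s}u$. By \eqref{flow},
\[
(T-B)v_{s}=-\frac{\partial v_{s}}{\partial s}+(T\zeta)E_{s}u\;.
\]
As $T\zeta$ is purely imaginary and $\Gamma$ is Hermitian, this gives
\[
\re\bigl(\Gamma(T-B)v_{s},v_{s}\bigr)=-\frac12\frac{d}{ds}(\Gamma v_{s},v_{s})\;.
\]
Now apply \eqref{basicest} to $v_{s}$ and integrate in $s$:
\begin{equation}\label{integrated}
A\int_{0}^{\infty}\|v_{s}\|^{2}\,ds+\frac12(\Gamma v_{0},v_{0})\leq C\int_{0}^{\infty}\|v_{s}\|_{\gr}^{2}\,ds\;.
\end{equation}
The term $(\Gamma v_{0},v_{0})$ is nonnegative, and we drop it.

To bound the right hand side, write $\zeta X=\sum_{\nu}a_{\nu}\partial_{\nu}$, where the matrices $a_{\nu}$ have entries in $C_{0}^{\infty}(U)$. Since $E_{s}$ commutes with $\partial_{\nu}$,
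\[
Xv_{s}=E_{s}Xu-\sum_{\nu}[E_{s},a_{\nu}]\partial_{\nu}u+[X,\zeta]E_{s}u\;,
\]
and likewise for $Y$. Here $[X,\zeta]$ is a bounded matrix, and $\|\partial_{\nu}u\|_{-1}\leq\|u\|$. So \eqref{square} and Lemma \ref{young} bound the right hand side of \eqref{integrated} by $C\|u\|_{\gr}^{2}$.

Finally, $u=\zeta u$ implies $E_{s}u=v_{s}+[E_{s},\zeta]u$. Using \eqref{square} and Lemma \ref{young} once more, we find
\[
\Bigl\|\frac{\sigma\hat{u}}{1+|\xi|}\Bigr\|^{2}=\int_{0}^{\infty}\|E_{s}u\|^{2}\,ds\leq\frac{C}{A}\|u\|_{\gr}^{2}+C\|u\|_{-1}^{2}\;.
\]
The proposition follows, because $\tau_{+}\leq\sigma+B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A\geq1$, and let $u\in C_{0}^{\infty}(V)$ be a $(0,q)$-form. By Lemma \ref{symm},
\[
\|Tu\|_{-1}\leq\Bigl\|\frac{\tau_{+}\hat{u}}{1+|\xi|}\Bigr\|+\Bigl\|\frac{\tau_{+}\widehat{\star u}}{1+|\xi|}\Bigr\|\;,
\]
and $\star$ preserves both $\|\cdot\|_{\gr}$ and $\|\cdot\|_{-1}$. Apply Proposition \ref{positive} to $u$, using ($P_{q}$), and to $\star u$, using ($P_{m-1-q}$). Lemma \ref{elliptic} with $R=\sqrt{A}$ then yields
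\begin{equation}\label{local}
\|u\|\leq\frac{C}{\sqrt{A}}\|u\|_{\gr}+C_{A}\|u\|_{-1}\;.
\end{equation}

Friedrichs' lemma (\cite{ChenShaw01}, Appendix D) states that if $Z$ is a first order operator with smooth coefficients, $u$ has compact support, and $u,Zu\in\mathcal{L}^{2}$, then the standard mollifications $u_{\delta}$ satisfy $Zu_{\delta}\to Zu$ in $\mathcal{L}^{2}$. So \eqref{local} holds for every $u\in dom(\db)\cap dom(\db^{*})$ with compact support in $V$.

Cover $M$ by finitely many such sets $V$, and choose a subordinate partition of unity $\{\chi_{i}\}$. For $u\in dom(\db)\cap dom(\db^{*})$, apply \eqref{local} to each $\chi_{i}u$ and sum. The commutators of $\chi_{i}$ with $\db$ and $\db^{*}$ have order zero, so
\[
\|u\|_{\mathcal{L}^{2}(M)}\leq\frac{C}{\sqrt{A}}\bigl(\|\db u\|_{\mathcal{L}^{2}(M)}+\|\db^{*}u\|_{\mathcal{L}^{2}(M)}+\|u\|_{\mathcal{L}^{2}(M)}\bigr)+C_{A}\|u\|_{W^{-1}(M)}\;.
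\]
Taking $A$ large and absorbing $\|u\|_{\mathcal{L}^{2}(M)}$ gives \eqref{compest}.
\end{proof}

\emph{Remark 1}: The sign of $t$ is chosen separately in each chart, and only the estimates \eqref{local}, which do not involve that sign, are patched together. This is why orientability plays no role. The question of how ($P_{q}$) behaves under a change of metric, raised in \cite{Straube12}, does not arise either, since the frame $L_{1},\dots,L_{m-1}$ is orthonormal for the original metric.

\vspace{0.1in}
\emph{Remark 2}: The embedding of $M$ serves only to express $\varphi_{jk}$ in \eqref{commutator} as an ambient Hessian. On an abstract CR-manifold with a Hermitian metric, put instead $f_{jk}=\Lb_{k}L_{j}f+\sum_{l}a_{jk}^{l}L_{l}f$. Then \eqref{commutator} holds with $\gamma=0$. Suppose that for each $A$ there are $\kappa\geq0$ and a $C^{2}$ function $0\leq\lambda\leq1$ on $U$ with
\[
\re\sum_{j,k}(\lambda_{jk}+\kappa c_{jk})\langle v_{j},v_{k}\rangle\geq A|v|^{2}\;.
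\]
This is the type of hypothesis, called (CR-$P_{q}$), used in \cite{Raich10, KPZ12}. The proof of Lemma \ref{basic} then works with $B=\kappa$, and the rest of the argument is unchanged.

\bigskip
\providecommand{\bysame}{\leavevmode\hbox to3em{\hrulefill}\thinspace}

\begin{thebibliography}{10}

\bibitem{Boggess91}
Boggess, Albert, \emph{CR Manifolds and the Tangential Cauchy-Riemann Complex}, CRC Press, 1991.

\bibitem{Catlin84}
Catlin, David W., Global regularity of the $\overline{\partial}$-Neumann problem, in \emph{Complex Analysis of Several Variables}, Proc. Sympos. Pure Math. 41, Amer. Math. Soc., 1984, 39--49.

\bibitem{ChenShaw01}
Chen, So-Chin and Shaw, Mei-Chi, \emph{Partial Differential Equations in Several Complex Variables}, Amer. Math. Soc./International Press, 2001.

\bibitem{Hormander65}
H\"{o}rmander, Lars, $L^{2}$ estimates and existence theorems for the $\overline{\partial}$ operator, \emph{Acta Math.} \textbf{113} (1965), 89--152.

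\bibitem{Khanh10}
Khanh, Tran Vu, A general method of weights in the $\overline{\partial}$-Neumann problem, arXiv:1001.5093.

\bibitem{KPZ12}
Khanh, Tran Vu, Pinton, Stefano, and Zampieri, Giuseppe, Compactness estimates for $\Box_{b}$ on a CR manifold, \emph{Proc. Amer. Math. Soc.} \textbf{140} (2012), 3229--3236.

\bibitem{KhanhZampieri11}
Khanh, Tran Vu and Zampieri, Giuseppe, Regularity at the boundary and tangential regularity, arXiv:1104.1407.

\bibitem{Kohn81}
Kohn, Joseph J., Boundary regularity of $\overline{\partial}$, in \emph{Recent Developments in Several Complex Variables}, Annals of Math. Studies 100, Princeton University Press, 1981, 243--260.

\bibitem{Kohn86}
\bysame, The range of the tangential Cauchy-Riemann operator, \emph{Duke Math. J.} \textbf{53} (1986), 525--545.

\bibitem{Kohn02}
\bysame, Superlogarithmic estimates on pseudoconvex domains and CR manifolds, \emph{Ann. of Math.} (2) \textbf{156} (2002), 213--248.

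\bibitem{KohnNirenberg65}
Kohn, Joseph J. and Nirenberg, Louis, An algebra of pseudo-differential operators, \emph{Comm. Pure Appl. Math.} \textbf{18} (1965), 269--305.

\bibitem{McNeal02}
McNeal, Jeffery D., A sufficient condition for compactness of the $\overline{\partial}$-Neumann operator, \emph{J. Funct. Anal.} \textbf{195} (2002), 190--205.

\bibitem{Nicoara06}
Nicoara, Andreea C., Global regularity for $\overline{\partial}_{b}$ on weakly pseudoconvex CR manifolds, \emph{Adv. Math.} \textbf{199} (2006), 356--447.

\bibitem{Raich10}
Raich, Andrew S., Compactness of the complex Green operator on CR-manifolds of hypersurface type, \emph{Math. Ann.} \textbf{348} (2010), 81--117.

\bibitem{RaichStraube08}
Raich, Andrew S. and Straube, Emil J., Compactness of the complex Green operator, \emph{Math. Res. Lett.} \textbf{15} (2008), 761--778.

\bibitem{Straube10}
Straube, Emil J., \emph{Lectures on the $\mathcal{L}^{2}$-Sobolev Theory of the $\overline{\partial}$-Neumann Problem}, European Mathematical Society, 2010.

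\bibitem{Straube12}
\bysame, The complex Green operator on CR-submanifolds of $\mathbb{C}^{n}$ of hypersurface type: compactness, \emph{Trans. Amer. Math. Soc.} \textbf{364} (2012), 4107--4125.

\end{thebibliography}
\end{document}
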